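# The critical dimension for local finiteness of quasiminimal sets is five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labourie and Teplitskaya proved that a quasiminimal set of codimension one in $\mathbb R^2$ or $\mathbb R^3$ separates a locally finite family of local John domains. They asked whether local finiteness holds in higher dimensions. We answer this in every dimension. Their theorem holds in $\mathbb R^4$. Both of its conclusions fail in $\mathbb R^N$ for every $N\ge5$: infinitely many complementary components can share a boundary set of dimension arbitrarily close to $N-1$, and a component can have an outward cusp. In $\mathbb R^5$ we also find the sharp decay exponent for the boundary areas of the components.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be open and write $\mathcal H=\mathcal H^{N-1}$. Let $K\neq\emptyset$ be relatively closed in $\Omega$. We call the components of $\Omega\setminus K$ *cells*.

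A *topological competitor* of $K$ in an open ball $B\Subset\Omega$ is a relatively closed set $F\subset\Omega$ with $F\setminus B=K\setminus B$ that separates any two points of $\Omega\setminus(B\cup K)$ separated by $K$. The set $K$ is *$M$-quasiminimal* if the restriction of $\mathcal H$ to $K$ is locally finite with support $K$, and
$$\mathcal H(K\setminus F)\le M\,\mathcal H(F\setminus K)$$
for every topological competitor $F$ in a ball centred on $K$. This is the definition of [LT]. It covers the minimizers of every surface measure comparable to $\mathcal H$.

We study two properties, each with a constant $C$.

* **(LF) Local finiteness.** If $x\in K$ and $B(x,r)\subset\Omega$, then $B(x,r/2)$ meets at most $C$ cells.
* **(EP) Escape paths**, or the local John property. For every cell $V$ and $x\in V$ there is a $1$-Lipschitz path $\gamma$ in $V$ with $\gamma(0)=x$ and $\operatorname{dist}(\gamma(t),K)\ge t/C$ for all finite $t\in[0,\operatorname{dist}(x,\partial\Omega)]$.

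### Previous results

David and Semmes [DS] proved the John property for quasiminimal boundaries between two phases. David and Pourmohammad [DP] treated finite partitions, with John constants depending on the number of phases. Local finiteness of minimal partitions goes back to Massari, Tamanini and Congedo [MT, TC]. It relies on tangent cones, which quasiminimal sets need not have.

The best general result known to me is due to Labourie and Teplitskaya [LT, Theorems 5.3 and 6.2]: **(LF) and (EP) hold with $C=C(M)$ when $N=2,3$.** They leave $N\ge4$ open. They also prove, in all dimensions, that a local John condition together with Ahlfors regularity and separation implies quasiminimality. More recently, escape paths were obtained for planar Griffith almost-minimizers [LLL].

### New results

**Theorem A.** *For $N=4$, every $M$-quasiminimal set satisfies (LF) and (EP) with $C=C(M)$.*

**Theorem B.** *Let $N\ge5$ and let $b\ge3$ be an integer. There are $M=M(N,b)$ and an $M$-quasiminimal set $K$ in $\Omega=\mathbb R^N$ with the following properties.*

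1. *There are infinitely many cells whose boundaries all contain one and the same set, of Hausdorff dimension at least $N-1+\log_b(1-b^{-2})$.*
2. *With $\kappa=\log b/\log(b/2)>1$, there is a cell $V_*$ such that $0\in\partial V_*$ and*
$$V_*\subset\{x:\ x_1>0,\ |(x_2,\dots,x_5)|\le3\min(1,x_1^\kappa)\}.$$
*In particular, (EP) fails for the single cell $V_*$, whatever the constant.*

Thus each of (LF) and (EP) holds for all quasiminimal sets **if and only if $N\le4$**. The dimension in part 1 tends to $N-1$ as $b\to\infty$. By [LT, Proposition 7.3], the value $N-1$ cannot be reached.

Write $B_r=B(0,r)$, and let $P_k^*(r)$ be the $k$-th largest of the numbers $\mathcal H(\partial V\cap B_r)$, as $V$ ranges over the cells.

**Theorem C.** *Let $N=5$. If $K$ is $M$-quasiminimal, $0\in K$ and $B_1\subset\Omega$, then $P_k^*(1/2)\le C(M,\alpha)k^{-\alpha}$ for every $\alpha<3/2$ and $k\geq 1$. The set constructed for Theorem B satisfies $P_k^*(1/2)\ge ck^{-3/2}$ for some $c>0$ and all $k$.*

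### Methods

The proof of (LF) follows the bootstrap scheme of [LT]. The new step is to cut each cell at its own radius and to use the isoperimetric inequality on spheres rather than in balls. This gains one dimension.

The counterexample is guided by the following heuristic. A tube of unit length and radius $\rho$ can be a cell only if it is shielded by about $1/\rho$ different neighbours, since otherwise merging it with one of them saves too much area. Suppose that in $\mathbb R^5$ there are about $k$ tubes of radius $k^{-1/2}$, for each dyadic $k$. Their total area is $k^{-1/2}$. They can be shielded by branches of the $k^{1/2}$ tubes of radius $k^{-1/4}$, whose total cross-section is also $k^{-1/2}$. Sections 5 and 6 realize this exact balance at all scales. They do not use the regularity theory of [LT].

## 2. Preliminaries

In Sections 2–4, $K$ is $M$-quasiminimal, and constants depend on $N$ and $M$ unless stated otherwise. For $y\in K$ put
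$$\beta(y,t)=t^{-1}\inf_P\sup_{z\in K\cap B(y,t)}\operatorname{dist}(z,P),$$
where $P$ ranges over hyperplanes through $y$. We quote four facts, valid in every dimension, from [LT, Propositions 3.6, 3.9, Lemma 3.11, Proposition 4.2]. Let $x\in K$.

* **(F1)** If $B(x,r)\subset\Omega$, then $C^{-1}r^{N-1}\le\mathcal H(K\cap B(x,r))\le Cr^{N-1}$.
* **(F2)** If $B(x,2r)\subset\Omega$, then $B(x,r)$ contains two balls of radius $r/C$ lying in different cells.
* **(F3)** If $B(x,2r)\subset\Omega$ and $\varepsilon>0$, then
$$\int_0^r\mathcal H\{y\in K\cap B(x,r):\beta(y,t)\ge\varepsilon\}\,\frac{dt}t\le C(\varepsilon)r^{N-1}.$$
* **(F4)** $\mathcal H$-almost every point of $K$ has a neighbourhood meeting exactly two cells.

Each cell $V$ has locally finite perimeter in $\Omega$, and its perimeter measure is at most the restriction of $\mathcal H$ to $\partial V$. For this and other standard facts about $BV$, see [AFP].

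For distinct cells $V_i,V_j$, let $\Gamma_{ij}$ be the set of points of $K$ having a neighbourhood that meets no other cell. It is relatively open in $K$. By (F2), $\Gamma_{ij}\subset\partial V_i\cap\partial V_j$, and different unordered pairs give disjoint sets. By (F4), for Borel $A\subset\Omega$,
$$\mathcal H(\partial V_j\cap A)=\sum_{i\ne j}\mathcal H(\Gamma_{ij}\cap A).\tag{2.1}$$

**Lemma 2.1 (merging).** *Let $B\Subset\Omega$ be a ball centred on $K$. Let $J$ be a nonempty finite set of indices of cells, and let $k\notin J$ be another index. For $j\in J$ let $G_j\Subset B$ be open, and put $G=\bigcap_{j\in J}G_j$. Then*
$$\sum_{\{i,j\}\subset J\cup\{k\}}\mathcal H(\Gamma_{ij}\cap G)\le M\sum_{j\in J}\mathcal H(V_j\cap\partial G_j).$$

*Proof.* Let $U$ be the union of the sets $\Gamma_{ij}\cap G$ on the left, and put
$$F=(K\setminus U)\cup\bigcup_{j\in J}(V_j\cap\partial G_j).$$
This set is relatively closed, because $U$ is open in $K$ and $\partial V_j\cap\partial G_j\subset K\setminus U$.

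On $\Omega\setminus F$, give the label $k$ to $U\cup\bigcup_{j\in J}(V_j\cap G_j)$, and give the label $i$ to every remaining point of each cell $V_i$. The label is locally constant; at points of $U$ this follows from the definition of $\Gamma_{ij}$. Outside $B$ it is the index of the original cell. So $F$ is a topological competitor, and quasiminimality gives the claim. ∎

## 3. Local finiteness in dimension four

Let $N\ge3$ and $q=(N-1)/(N-2)$. After translating and scaling, assume that $0\in K$ and $B_1\subset\Omega$. Write
$$P_j(r)=\mathcal H(\partial V_j\cap B_r),\qquad p_{ij}(r)=\mathcal H(\Gamma_{ij}\cap B_r),\qquad p_{jj}=0.$$
Every $B_r$ meets at least two cells. By the relative isoperimetric inequality, $V_j$ therefore meets $B_r$ if and only if $P_j(r)>0$.

Throughout this section, $V_1$ is a fixed cell of largest volume in $B_{1/2}$. Finite lists of cells are completed by empty sets.

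**Lemma 3.1.** *Let $\frac12\le r<R\le1$, and let $V_1,V_2,\dots$ be a list of distinct cells that includes all those meeting $B_R$. For integers $1\le n\le k$,*
$$\sum_{j>k}P_j(r)\le\frac{C}{(R-r)^q}\Big(n\sum_{j>k}P_j(R)^q+\sum_{j>n}P_j(R)^q\Big).\tag{3.1}$$

*Proof.* We first find, for each $j\ge2$, a radius $s_j\in(r,R)$ such that
$$a_j:=\mathcal H(V_j\cap\partial B_{s_j})\le C\Big(\frac{P_j(R)}{R-r}\Big)^q.\tag{3.2}$$
By the coarea inequality [Fe, 2.10.25], there is $s=s_j\in(r,R)$ with
$$\mathcal H^{N-2}(\partial V_j\cap\partial B_s)\le CP_j(R)/(R-r).$$
If $V_j$ covers at most half of $\partial B_s$, the isoperimetric inequality on the sphere gives (3.2).

Otherwise $a_j\ge c>0$. Since $j\ne1$, we have $|B_s\setminus V_j|\ge\frac12|B_{1/2}|$. The trace and Poincaré inequalities in $B_s$ then give
$$a_j\le C\big(|V_j\cap B_s|+P_j(s)\big)\le CP_j(R).$$
So $P_j(R)$ is bounded below, and (3.2) holds because $a_j\le C$.

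Now apply Lemma 2.1 with $G_j=B_{s_j}$. Taking $J=\{j\}$ gives $p_{ij}(r)\le Ma_j$ for all $i$ and all $j\ge2$. Merging finite subfamilies of $\{V_j:j>n\}$ into $V_1$ gives, in the limit,
$$\sum_{i,j>n}p_{ij}(r)\le2M\sum_{j>n}a_j.$$
By (2.1),
$$\sum_{j>k}P_j(r)\le\sum_{j>k}\sum_{i\le n}p_{ij}(r)+\sum_{i,j>n}p_{ij}(r)\le Mn\sum_{j>k}a_j+2M\sum_{j>n}a_j.$$
Together with (3.2), this proves (3.1). ∎

**Lemma 3.2.** *Let $\frac12\le r<R\le1$ and $\alpha\ge1$. Suppose that $P_k^*(R)\le Ak^{-\alpha}$ for all $k$. Then $P_k^*(r)\le A'k^{-\Phi(\alpha)}$ for all $k$, where*
$$\Phi(\alpha)=q\alpha-1+\frac1{q\alpha}$$
*and $A'$ depends only on $N,M,A,\alpha$ and $R-r$.*

*Proof.* After $V_1$, list the other cells meeting $B_R$ in nonincreasing order of $P_j(R)$. Then $P_j(R)\le A(j-1)^{-\alpha}$ for $j\ge2$. Put $t=q\alpha>1$ and $n=\lceil k^{1-1/t}\rceil$. By (3.1),
$$kP_{2k}^*(r)\le\sum_{j>k}P_j(r)\le C\big(nk^{1-t}+n^{1-t}\big)\le Ck^{-(t-1)^2/t}.$$
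Since $1+(t-1)^2/t=\Phi(\alpha)$, the claim follows by monotonicity in $k$ and $P_1^*(r)\le A$. ∎

By (F1) and (2.1), $\sum_jP_j(1)\le C$. Hence $P_k^*(1)\le C/k$, and we can iterate Lemma 3.2 starting from $\alpha=1$.

**Proof of the upper bound in Theorem C.** For $N=5$ we have $\Phi(\alpha)-\alpha=(2\alpha-3)^2/(12\alpha)$. The iterates therefore exceed any given number less than $3/2$ after finitely many steps. Carry out these steps at equally spaced radii between $1$ and $1/2$. ∎

**Proof of (LF) for $N=4$.** By the inequality of arithmetic and geometric means,
$$\Phi(\alpha)-\alpha=(q-1)\alpha+\frac1{q\alpha}-1\ge\frac2{\sqrt{N-1}}-1,$$
which is positive for $N=4$. A fixed number of iterations thus gives $P_k^*(3/4)\le Ck^{-4}$.

Order the cells as in Lemma 3.2 with $R=3/4$, and keep this order. For an integer $k$ to be chosen, put $T(r)=\sum_{j>k}P_j(r)$. Then $T(3/4)\le Ck^{-3}$. By (3.1) with $n=k$ and $q=3/2$,
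$$T(r)\le Ck\,(R-r)^{-3/2}\,T(R)^{3/2}\qquad(\tfrac12\le r<R\le\tfrac34).$$
The numbers $Y_m=k^2\,T(\frac12+2^{-m-2})$ therefore satisfy
$$Y_0\le C/k,\qquad Y_{m+1}\le C\,2^{3m/2}\,Y_m^{3/2}.$$
Choose $k=k(M)$ so large that $CY_0^{1/2}\le1/8$. By induction, $Y_m\le8^{-m}Y_0$. Hence $T(1/2)=0$, and at most $k$ cells meet $B_{1/2}$. ∎

## 4. Escape paths

The following proposition completes the proof of Theorem A. It uses the strategy of [DS, Theorem 6.1], as does [LT, Section 6]. We give a full proof because the statements in [LT] are restricted to $N\le3$.

**Proposition 4.1.** *In any dimension, if an $M$-quasiminimal set satisfies (LF) with constant $C_0$, then it satisfies (EP) with a constant depending only on $N,M,C_0$.*

*Proof.* Write $d=\operatorname{dist}(\cdot,K)$. We shall find $A=A(N,M,C_0)\geq1$ with the following property.

> (D) If $x$ lies in a cell $V$ and $B(x,Ad(x))\subset\Omega$, then there is a path in $V$ of length at most $Ad(x)$, on which $d\ge d(x)/A$, from $x$ to a point $x'$ with $d(x')=2d(x)$.

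This suffices. Starting from $x_0=x$, apply (D) repeatedly to reach points $x_n$ with $d(x_n)=\rho_n:=2^nd(x)$. The length travelled up to $x_n$ is at most $A\rho_n$, so we can continue while $2A\rho_n\le\operatorname{dist}(x,\partial\Omega)$. When this first fails, stay at $x_n$. Travelling at unit speed, we obtain $d(\gamma(t))\ge t/(2A^2)$ for $t\le\operatorname{dist}(x,\partial\Omega)$.

To prove (D), normalize so that $0\in K$ and $d(x)=|x|=1$. Assume that $B_{10L}\subset\Omega$, where the integer $L\ge10$ is chosen below.

*Step 1: a Poincaré inequality.* Let $\phi\ge0$ be Lipschitz, compactly supported in $B_L$, and zero where $d\ge3$. We claim that
$$\int_V\phi\le C_1\int_V|\nabla\phi|,\tag{4.1}$$
with $C_1$ independent of $L$.

At most $C_0$ cells meet $B_L$. Apply Lemma 2.1 with $G=\{\phi>t\}$ to merge $V$ into each of the others in turn. Summing, and using (2.1) and the coarea formula, we get
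$$\int_{\partial V}\phi\,d\mathcal H\le C_0M\int_V|\nabla\phi|.$$
Hence $|D(\phi1_V)|(\mathbb R^N)\le(1+C_0M)\int_V|\nabla\phi|$.

Cover $\{\phi>0\}$ by balls of radius $4$ centred on $K\cap B_{L+3}$, with bounded overlap. By (F2), $\phi1_V$ vanishes on a fixed fraction of each ball. Summing the $BV$ Poincaré inequalities on these balls gives (4.1).

*Step 2: choice of a scale.* By (F2) we can fix $\varepsilon\le10^{-3}$ with the following property. Suppose that $z\in K$, $B(z,t)\subset\Omega$, and $K\cap B(z,t)$ lies within $\varepsilon t$ of a hyperplane through $z$. Then the two parts of $B(z,t)$ outside this slab lie in different cells. Indeed, for small $\varepsilon$ neither ball in (F2) fits in the slab.

Let $\eta>0$. By (F3) there is $\delta\in[\delta_0,10^{-3}]$, where $\delta_0=\delta_0(N,M,L,\eta)>0$, such that
$$\mathcal H\{z\in K\cap B_{3L}:\beta(z,200\delta)\ge\varepsilon/4\}\le\eta.\tag{4.2}$$
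Call $z\in K\cap B_{2L}$ *bad* if $\beta(z,100\delta)>\varepsilon$. If $z$ is bad, all of $K\cap B(z,\delta)$ lies in the set in (4.2), as one sees by translating an approximating hyperplane to $z$. By (F1), a $2\delta$-separated family of bad points has at most $C\eta\delta^{1-N}$ elements. So the $6\delta$-neighbourhood $Z$ of the bad points satisfies $|Z|\le C_2\eta\delta$, with $C_2$ independent of $L$.

*Step 3: locating the necks.* Let $W\subset V$ be the component of $\{d>\delta\}\cap B_{2L}$ containing $x$. We claim that
$$\{y\in V\cap B_L:\ 3\delta\le\operatorname{dist}(y,W)\le4\delta\}\subset Z.\tag{4.3}$$
Given such a $y$, take $w\in W$ with $|w-y|<5\delta$. The segment $[w,y]$ leaves $W$, so it comes within $\delta$ of some $z\in K$. Both $y$ and $w$ lie in $B(z,6\delta)$.

Suppose that $z$ is not bad. Let $\nu$ be a unit normal to an optimal hyperplane, oriented so that $h(w)\ge0$, where $h(\cdot)=(\cdot-z)\cdot\nu$. The sets
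$$H^\pm=B(z,100\delta)\cap\{\pm h>\delta/10\}$$
lie in different cells. The ball $B(w,\delta)\subset V$ meets $H^+$. So $V\cap H^-=\emptyset$, which gives $h(w)\ge9\delta/10$ and $h(y)\ge-\delta/10$.

Moving from $w$ to $w+2\delta\nu$ increases the distance to every point of $K\cap B(z,100\delta)$, so this segment stays in $W$. Thus $W$ meets the convex set $B(z,20\delta)\cap\{h>2\delta\}$, on which $d>\delta$, and therefore contains it. In particular $y+\frac52\delta\nu\in W$. This contradicts $\operatorname{dist}(y,W)\ge3\delta$ and proves (4.3).

*Step 4: growth.* Suppose that $d<2$ on $W$. Put
$$\psi=\min\big(1,(4-\operatorname{dist}(\cdot,W)/\delta)_+\big),\qquad I_n=\int_{V\cap B_n}\psi.$$
Then $\psi=0$ where $d\ge3$, and $\int_{V\cap B_L}|\nabla\psi|\le C_2\eta$ by (4.3). Also $I_2\ge|B_{1/2}|$, because $B(x,1/2)\subset W$.

For $2\le n\le L-2$, apply (4.1) to $\phi=\psi\min(1,(n+1-|\cdot|)_+)$. This gives
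$$I_n\le C_1(C_2\eta+I_{n+1}-I_n).$$
Choose $\eta$ with $C_1C_2\eta=\frac12|B_{1/2}|$. Then $I_{n+1}\ge(1+\frac1{2C_1})I_n$. For $L=L(N,C_1)$ large, this contradicts $I_{L-1}\le|B_L|$.

Hence $W$ contains a point $x'$ with $d(x')=2$. Take a maximal $\delta/4$-separated subset of $W$ containing $x$ and $x'$. Since $W$ is connected, this subset contains a chain of distinct points from $x$ to $x'$ with steps at most $\delta/2$. The resulting polygon has length at most $CL^N\delta^{1-N}$, and $d\ge\delta/2$ on it. This proves (D). ∎

## 5. From forests to quasiminimal sets

We now reduce Theorem B to a combinatorial construction. Fix $b\ge3$. From now on, constants may depend on $b$.

### 5.1. Cubes and guarded forests

For $p\in\mathbb Z$ and $x\in\mathbb Z^4$, let $Q=(p,x)$ denote the cube $b^p(x+[0,1]^4)$. It has *level* $p$, *weight* $w(Q)=b^{4p}$ and *parent* $\hat Q=(p+1,\lfloor x/b\rfloor)$. Its *box* is the five-dimensional cube
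$$W_Q=Q\times\Big[\frac{b^p}{b-1},\frac{b^{p+1}}{b-1}\Big].$$
The boxes tile the half-space $\{x_5>0\}$. Two distinct cubes are *adjacent* if they have the same level and share a facet, or if one is the parent of the other. Equivalently, their boxes meet in a four-dimensional set.

Call $(p,x)$ *admissible* if all $x_j\ge0$ and there is no position at which the base-$b$ digits of $x_3$ and $x_4$ both equal $b-1$. Let $\mathcal D$ be the set of admissible cubes. It is closed under taking parents, and any two of its members have a common ancestor. Each member has $b^4-b^2$ admissible children, so
$$\sum_{Q\in\mathcal D,\ Q\subset R}w(Q)=b^2w(R)\qquad(R\in\mathcal D).\tag{5.1}$$

Let $E\subset\mathbb R^4$ be the set of points lying in an admissible cube of every level. It is closed and Lebesgue null. It contains the self-similar set defined by the $b^4-b^2$ admissible children of $[0,1]^4$. Therefore $\dim E\ge4+\log_b(1-b^{-2})$.

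Consider a set of vertices with a successor map $v\mapsto v^+$ and a location map $v\mapsto Q(v)\in\mathcal D$. Put $w(v)=w(Q(v))$. Write $v\preceq s$ if $s$ belongs to the orbit $v,v^+,v^{++},\dots$ of $v$. Two vertices have the same *colour* if their orbits meet; we write $\operatorname{col}(v)$ for this equivalence class.

We call this structure a *guarded forest* if its vertices are divided into *background vertices*, *guards* and *wires*, and the following hold for some constant $D$.

* **(T1)** $Q(v)$ and $Q(v^+)$ are adjacent. At most $D$ vertices are located at each cube. Along each orbit, the boxes eventually leave every bounded set.
* **(T2)** There is exactly one background vertex $o_Q$ at each $Q\in\mathcal D$, and $o_Q^+=o_{\hat Q}$. The successor of every other vertex is a wire. Each wire $v$ is assigned a guard $g(v)$ located at $Q(v)$.
* **(T3)** For each vertex $s$, the vertices $v\preceq s$ that are not wires have total weight at most $Dw(s)$.
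* **(T4)** For each vertex $s$ and each colour $c$, the wires $v\preceq s$ with $\operatorname{col}(g(v))=c$ have total weight at most $Dw(s)$.

The background vertices form one colour, the *background colour*.

**Proposition 5.1.** *Every guarded forest gives a closed set $K\subset\mathbb R^5$ and an integer $m$ with the following properties.*

1. *$K\times\mathbb R^{N-5}$ is quasiminimal in $\mathbb R^N$ for every $N\ge5$.*
2. *The non-background colours $c$ correspond to distinct cells $V_c$ of $K$. The cell $V_c$ lies in the union of the boxes $W_{Q(v)}$ with $\operatorname{col}(v)=c$. In each of these boxes it contains an open axis-parallel cube whose side is $1/m$ times that of the box.*

The rest of this section proves the proposition. We thicken the vertices to solid pieces, so that each wire is sheathed by its guard.

### 5.2. Construction of the pieces

A *block* is a finite union of closed cubes of some grid $n^{-1}\mathbb Z^5$ that has nonempty connected interior. A boundary point of a block is *flat* if the block coincides with a half-space near it. Let $\mathcal N_\varepsilon$ denote the closed $\varepsilon$-neighbourhood in the sup norm.

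**Lemma 5.2.** *Let $U$ be a block, and let $Z_1,\dots,Z_k$ be disjoint nonempty finite sets of flat points of $U$ with rational coordinates. For every sufficiently small rational $\varepsilon>0$ there are disjoint blocks $A_1,\dots,A_k\subset U$ such that*
$$A_i\supset U\cap\mathcal N_\varepsilon(Z_i),\qquad A_i\cap\partial U=\mathcal N_\varepsilon(Z_i)\cap\partial U,$$
*and the closure of $U\setminus\bigcup_iA_i$ is a block.*

*Proof.* At the given points, attach disjoint short inward normal segments of rational length. Removing finitely many segments does not disconnect a connected open subset of $\mathbb R^5$. So, successively in $i$, we can join the segments at $Z_i$ by axis-parallel polygonal lines in $\operatorname{int}U$ with rational vertices. We obtain disjoint connected graphs $T_i$ with $T_i\cap\partial U=Z_i$.

Choose $n$ so that $U$ is a union of cubes, and each $T_i$ is a union of edges, of the grid $n^{-1}\mathbb Z^5$. Take $n$ so large that $U$ coincides with a half-space in $\mathcal N_{2/n}(z)$ for each given point $z$. For rational $\varepsilon<1/(2n)$ put $A_i=U\cap\mathcal N_\varepsilon(T_i)$. Disjoint subcomplexes of the grid are at sup distance at least $1/n$. So the $A_i$ are disjoint blocks with the two displayed properties.

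It remains to show that $U'=\operatorname{int}U\setminus\bigcup_i A_i$ is connected. Rescale a grid cube of $U$ to $[0,1]^5$. If the neighbourhood of an edge meets this cube, it does so in a product of intervals of the form $[0,n\varepsilon]$, $[1-n\varepsilon,1]$ or $[0,1]$. A point outside such a product stays outside when it moves straight to the centre of the cube. Thus every point of $U'$ is joined in $U'$ to the centre of a grid cube of $U$.

Any two grid cubes of $U$ are linked by a chain of such cubes with common facets. The segment between two consecutive centres is at sup distance $1/(2n)$ from the grid edges, so it lies in $U'$. ∎

To each edge $vv^+$ with $v$ not a background vertex, assign a *port*. This is a point in the relative interior of $W_{Q(v)}\cap W_{Q(v^+)}$, and different edges get different ports. The intersection is a four-dimensional cube and needs at most $2D$ ports. We choose them from one fixed finite set of rational points of $(0,1)^4$, transported by translation and dilation. The ports *of a vertex* are those of its incident edges.

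Rescale each admissible box to the unit cube and apply Lemma 5.2 twice.

* For each guard $g$ in the box, group together the ports of $g$ and of all wires $v$ with $g(v)=g$. Applied to the box with parameter $\varepsilon_1$, the lemma gives disjoint blocks $S_g$. The remaining block is the piece $A_{o_Q}$ of the background vertex.
* In $S_g$, take one group for each wire $v$ with $g(v)=g$, consisting of the ports of $v$. With parameter $\varepsilon_2$, the lemma gives disjoint pieces $A_v$. The remaining block is the piece $A_g$.

Only finitely many configurations of grouped ports occur, and we use one fixed construction for each. So we can use the same $\varepsilon_1$, and the same $\varepsilon_2<\varepsilon_1/b$, in all boxes. Take $\varepsilon_1$ so small that the boundary patches around distinct ports are disjoint, and each patch lies in the relative interior of the corresponding intersection of boxes.

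Again by finiteness, there is an integer $m$ such that every piece is a union of cubes from the subdivision of its box into $m^5$ equal cubes. Subdivide every box in this way, whether admissible or not, and call the small cubes *voxels*. A *face* is a four-dimensional intersection of two distinct voxels. The pieces have three properties.

* **(G1)** $A_v$ and $A_{v^+}$ share a face.
* **(G2)** Only background pieces share faces with non-admissible boxes.
* **(G3)** Suppose that $v$ is a wire and $A_v$ shares a face with a piece $A_{v'}$ of another colour. Then $v'=g(v'')$ for a wire $v''$ that is equal or adjacent to $v$ in the forest.

For (G1), two non-background pieces meet around their port, and two background pieces meet outside the patches. Property (G2) holds because ports lie between admissible boxes.

For (G3), note that inside its own box $A_v$ shares faces only with $A_{g(v)}$. It reaches the boundary of the box only in the $\varepsilon_2$-patches at the ports of its edges $vv''$. Since $b\varepsilon_2<\varepsilon_1$, such a patch lies inside the $\varepsilon_1$-patch of the neighbouring box. In that box, the only pieces meeting this patch are $A_{v''}$ and, if $v''$ is a wire, $A_{g(v'')}$, apart from contacts along its rim. As $v''$ has the colour of $v$, (G3) follows.

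Give the voxels of $A_v$ the colour of $v$, and give all voxels in non-admissible boxes the background colour. **Let $K$ be the closure of the union of the faces between voxels of different colours.**

The closure adds only points of the null set $E\times\{0\}$. By (5.1), the restriction of $\mathcal H^4$ to $K$ is locally finite, and its support is $K$. Colour $\{x_5\le0\}\setminus K$ with the background colour. We obtain a locally constant function $u$ on $\mathbb R^5\setminus K$. At points with $x_5=0$ this uses the fact that every box contains a background voxel.

Put $O_v=\operatorname{int}(A_v\cup A_{v^+})$. These sets are connected, are disjoint from $K$, and have bounded overlap. For a non-background colour $c$, the union of the $O_v$ with $\operatorname{col}(v)=c$ is connected and dense in $V_c:=u^{-1}(c)$. So $V_c$ is a cell. This proves part 2 of Proposition 5.1.

### 5.3. Quasiminimality

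**Lemma 5.3.** *Let $F\subset\mathbb R^5$ be closed, and let $\tilde u$ be a locally constant colour-valued function on $\mathbb R^5\setminus F$. Suppose that $(F,\tilde u)$ agrees with $(K,u)$ outside a bounded set. Then*
$$\mathcal H^4(K\setminus F)\le C\,\mathcal H^4(F\setminus K),$$
*with $C$ independent of $F$ and $\tilde u$.*

*Proof.* We may assume that $\Delta:=\mathcal H^4(F\setminus K)$ is finite.

*Step 1: labelling the voxels.* We use the Federer–Fleming projection argument. Let $X$ be a voxel of side $\ell$ with interior $X^\circ$. For $z$ in the concentric cube of half the side, let $\pi_z$ be the radial projection from $z$ to $\partial X$. Then
$$\mathcal H^4\big(\pi_z(F\cap X^\circ)\big)\le C\int_{F\cap X^\circ}\frac{\ell^4}{|y-z|^4}\,d\mathcal H^4(y).$$
The average over $z$ of the right side is at most $C\mathcal H^4(F\cap X^\circ)$. Choose $z\notin F$ satisfying this bound, and define the *label* $\lambda(X)=\tilde u(z)$.

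If $y\in\partial X$ lies neither in $F$ nor in $\pi_z(F\cap X^\circ)$, then the segment $[z,y]$ avoids $F$, so $\tilde u(y)=\lambda(X)$. Consequently, for a face $\Sigma=X\cap X'$,
$$\lambda(X)\ne\lambda(X')\quad\Longrightarrow\quad\mathcal H^4(\Sigma\setminus F)\le C\,\mathcal H^4\big(F\cap(X^\circ\cup X'^\circ)\big).\tag{5.2}$$
Far from the origin, the label of a voxel equals its colour.

*Step 2: damaged vertices.* Let $\lambda(v)$ be the label of one chosen voxel of $A_v$. Call $v$ *damaged* if the voxels of $A_v\cup A_{v^+}$ do not all have the same label.

If $v$ is damaged, two of these voxels with different labels share a face $\Sigma$, whose relative interior lies in $O_v$. By (5.2), $w(v)\le C\mathcal H^4(\Sigma)\le C\mathcal H^4(F\cap O_v)$. Hence
$$\sum_{v\text{ damaged}}w(v)\le C\Delta.\tag{5.3}$$

*Step 3: charged vertices.* Call $v$ *charged* if $\lambda(v)\ne\operatorname{col}(v)$ and one of the following holds:

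* $v$ is not a wire;
* $v$ is a wire and $\lambda(v)=\operatorname{col}(g(v''))$ for some wire $v''$ equal or adjacent to $v$.

Let $v$ be charged. Along its orbit the label eventually equals $\operatorname{col}(v)$, by (T1). The label does not change from an undamaged vertex to its successor. So the orbit has a first damaged vertex $s$, and $\lambda(v)=\lambda(s)$.

Fix a damaged vertex $s$ and consider the charged vertices that lead to it in this way. Those that are not wires have total weight at most $Dw(s)$, by (T3). For each of the others, the associated wire $v''$ satisfies $v''\preceq s^+$, and its guard has the *fixed* colour $\lambda(s)$. Degrees in the forest are bounded, and adjacent vertices have comparable weights. So (T4), applied at $s^+$, bounds the total weight of these wires by $Cw(s)$. With (5.3) we obtain
$$\sum_{v\text{ charged}}w(v)\le C\Delta.\tag{5.4}$$

*Step 4: summing over faces.* By (G2), up to a null set $K$ consists of faces $\Sigma=X\cap X'$ with $X\subset A_v$, $X'\subset A_{v'}$ and $\operatorname{col}(v)\ne\operatorname{col}(v')$.

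The faces with $\lambda(X)\ne\lambda(X')$ contribute at most $C\Delta$ to $\mathcal H^4(K\setminus F)$, by (5.2). The faces of a piece $A_v$ have total area at most $Cw(v)$. So the faces for which $v$ or $v'$ is damaged or charged also contribute at most $C\Delta$, by (5.3) and (5.4).

No other face exists. Indeed, for such a face $\lambda(v)=\lambda(v')$. By (G3) one of the two vertices, say $v'$, is not a wire. As $v'$ is not charged,
$$\lambda(v)=\lambda(v')=\operatorname{col}(v')\ne\operatorname{col}(v).$$
Then $v$ is charged, using (G3) if it is a wire. This is a contradiction. ∎

*Proof of part 1 of Proposition 5.1.* Let $F$ be a topological competitor of $K'=K\times\mathbb R^{N-5}$ in a ball $B$. Colour $(x,y)\notin K'$ by $u(x)$. In each component of $\mathbb R^N\setminus F$, all points outside $B$ have the same colour. Give this colour to the whole component, and give the background colour to components contained in $B$.

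Lemma 5.3 then applies to every slice $F_y=\{x:(x,y)\in F\}$. For $N=5$ we are done. For $N>5$, note that $K$ lies in countably many hyperplanes. Fubini's theorem and the coarea inequality [Fe, 2.10.25] give
$$\mathcal H(K'\setminus F)=\int\mathcal H^4(K\setminus F_y)\,dy\le C\int^*\mathcal H^4(F_y\setminus K)\,dy\le C\,\mathcal H(F\setminus K').\qquad∎$$

## 6. A guarded forest with infinitely many colours

### 6.1. States

For a direction $e\in\{1,2,3,4\}$, put $e^*=4$ if $e\le3$, and $e^*=3$ if $e=4$. A *state* is a quadruple
$$a=(R,l,i,e),\qquad R=(n,y)\in\mathcal D,\quad l\ge0,\quad0\le i<b^l,\quad e\in\{0,1,2,3,4\},$$
with $l$ and $i$ integers. It is *passive* if $e=0$ and *active* otherwise. Write $y=b\hat y+d$ with $d\in\{0,\dots,b-1\}^4$. The successor of $a$ is
$$a^+=\begin{cases}(\hat R,\ l+1,\ i+d_eb^l,\ e)&\text{if }e\ne0\text{ and }d_{e^*}=0,\\(\hat R,\ l,\ i,\ 0)&\text{otherwise.}\end{cases}\tag{6.1}$$
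We use $\preceq$, orbits and colours for states as we did for vertices. Two passive states have the same colour exactly when they have the same pair $(l,i)$. Denote this colour by $[l,i]$.

An active state copies the digits of coordinate $e$ for as long as those of coordinate $e^*$ vanish. Thus, if $Q=(p,x)$ and the base-$b$ expansion of $x_{e^*}\neq0$ ends in exactly $k$ zeros, then
$$(Q,0,0,e)\ \text{ has colour }\ [k,\ x_e\bmod b^k].\tag{6.2}$$

Define the *mass* of $a$ by $\mu(a)=b^{4n-2l}$.

**Lemma 6.1.** *For every state $a$ and every $l_0\ge0$, the states $a'\preceq a$ with second entry $l_0$ have total mass at most $5b^2\mu(a)$.*

*Proof.* Suppose first that $a=(R,l,i,e)$ is active. If $l=0$ it has no predecessor. Otherwise its predecessors have the form $(R',l-1,i\bmod b^{l-1},e)$, where $R'$ is a child of $R$ whose digits $d_e$ and $d_{e^*}$ are prescribed. There are at most $b^2$ of them, each of mass $b^{-2}\mu(a)$. By induction, the total mass in question is at most $\mu(a)$.

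Now let $a=(R,l,i,0)$. The passive states $a'\preceq a$ have the form $(R',l,i,0)$ with $R'\subset R$. By (5.1), their total mass is at most $b^2\mu(a)$.

For an active $a'\preceq a$, the last active state on its orbit has the form $(R',l,i,e)$ with $R'\subset R$ and $e\ne0$. Such states have total mass at most $4b^2\mu(a)$. Apply the active case to each of them and add. ∎

### 6.2. Tracks

We join each state to its successor by a path of cubes. The paths must have bounded overlap.

For $a=(R,l,i,e)$ as above, write $i=\sum_si_sb^s$ in base $b$ and put
$$h=1+\lfloor l/2\rfloor,\qquad\sigma=\sum_si_{2s}b^s,\qquad\tau=\sum_si_{2s+1}b^s.$$
Then $0\le\sigma,\tau<b^h$, and the pair $(\sigma,\tau)$ determines $i$. The *hub* of $a$ is the admissible cube
$$H(a)=\big(n-h,\ b^hy+(\sigma,\tau,b^{h-1},b^{h-1})\big)\subset R.$$

Let $h',\sigma',\tau'$ be the corresponding numbers for $a^+$, and put $\theta=b^{h+1-h'}\in\{1,b\}$. Rule (6.1) preserves the lowest $l$ digits of $i$. So, given $l$, the number $\sigma'$ determines $\sigma$, and $\tau'$ determines $\tau$.

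Write the cubes of level $n-h$ inside $\hat R$ as $(n-h,\ b^{h+1}\hat y+\xi)$, with $\xi\in\{0,\dots,b^{h+1}-1\}^4$. The hub $H(a)$ corresponds to
$$\xi=b^hd+(\sigma,\tau,b^{h-1},b^{h-1}).$$
Starting there, walk in six *legs*. On each leg one coordinate changes monotonically, in unit steps, to the value shown. A leg may have length zero.

| Leg | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| Moving coordinate | $\xi_3$ | $\xi_4$ | $\xi_3$ | $\xi_1$ | $\xi_2$ | $\xi_3$ |
| Final value | $b^h$ | $b^h$ | $\sigma+\tau$ | $\theta\sigma'$ | $\theta\tau'$ | $b^h$ |

All final values are less than $b^{h+1}$. The last cube is $H(a^+)$ if $\theta=1$. If $\theta=b$, it is a child of $H(a^+)$, and we append $H(a^+)$ to the walk. The *track* of $a$ is this walk with its final term $H(a^+)$ removed. It is nonempty, because leg 2 has positive length. All its cubes $Q$ have level $n-h$, so
$$b^{-4}\mu(a)\le w(Q)\le\mu(a).\tag{6.3}$$

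All these cubes are admissible. Since $\hat R$ is admissible, only the digits of $\xi_3$ and $\xi_4$ matter. On legs 2–6 one of these two numbers equals $b^h$, which has no digit $b-1$ because $b\geq3$. On leg 1 we have $\xi_4=d_4b^h+b^{h-1}$, and only its top digit $d_4$ can equal $b-1$. In that case $d_3\le b-2$, since $R$ is admissible. The top digit of $\xi_3$ stays between $d_3$ and $1$, so it is never $b-1$.

The table also gives the following fact.

> (Z) If $(p,x)$ lies on a leg whose moving coordinate is $\xi_j$, then $x_{j^*}$ is constant along that leg. It ends in exactly $h-1$ zeros on leg 1, and in exactly $h$ zeros on legs 2–6.

**Lemma 6.2.** *Each cube occurs at most $60b^4$ times in all tracks together.*

*Proof.* Fix a cube $(p,x)$ and a leg number. A leg visits a cube at most once, so we count the states $a$ whose leg with this number contains $(p,x)$.

By (Z), $h$ is determined. Hence so are $n=p+h$, the cube $\hat R$ and the vector $\xi$. There are at most $b^4$ choices for $R$, two for $l$ and five for $e$. These determine $d$ and $\theta$. It remains to check that $\xi$ determines $(\sigma,\tau)$, and hence $i$. This follows from the coordinates that stay fixed:

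* on legs 1–3, $\xi_1=d_1b^h+\sigma$ and $\xi_2=d_2b^h+\tau$;
* on leg 4, $\xi_2=d_2b^h+\tau$ and $\xi_3=\sigma+\tau$;
* on leg 5, $\xi_1=\theta\sigma'$ and $\xi_3=\sigma+\tau$;
* on leg 6, $\xi_1=\theta\sigma'$ and $\xi_2=\theta\tau'$. ∎

### 6.3. The forest

The vertices are of four kinds.

1. The background vertices $o_Q$, for $Q\in\mathcal D$.
2. *Track wires.* There is one wire for each term of each track, located at that cube. Its successor is the next wire of the track. The last wire of the track of $a$ is followed by the first wire of the track of $a^+$.
3. *Guards* $g_{Q,e}$, located at $Q$, for $Q\in\mathcal D$ and $1\le e\le4$. The successor of $g_{Q,e}$ is the first wire of the track of $(Q,0,0,e)$. That wire is located at a child of $Q$.
4. *Cusp wires.* There is one at each cube $(p,(j,0,0,0))$ such that either $p<0$ and $2^{-p}\le j\le b\,2^{-p-1}$, or $p=0$ and $j\ge1$. The successor is obtained by increasing $j$ by one. The last cusp wire of a level $p<0$ is instead followed by the first one of level $p+1$, which is located at its parent cube.

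For each track wire $v$, choose a leg containing it. If the moving coordinate of that leg is $\xi_j$, put $g(v)=g_{Q(v),j}$. For a cusp wire put $g(v)=g_{Q(v),1}$.

Two tracks have the same colour exactly when their states do, so we keep the notation $[l,i]$. The cusp wires form one further colour, denoted $*$.

**Proposition 6.3.** *This is a guarded forest.*

*Proof.* Property (T2) and the adjacency in (T1) hold by construction. Lemma 6.2 bounds the number of vertices at a cube. At each step of an orbit of states, $n$ increases by one and $l$ by at most one, so the level $n-h$ tends to $+\infty$. The level also tends to $+\infty$ along background orbits, and $x_1\to+\infty$ along the cusp wires. This proves (T1).

We check (T3) and (T4) at a vertex $s$. If $s$ is a background vertex, use (5.1). If $s$ is a guard, it has no predecessors.

*Let $s$ be on the track of a state $a$.* The non-wires preceding $s$ are guards $g_{Q,e}$ with $(Q,0,0,e)\preceq a$. The weight of such a guard is the mass of that state. Lemma 6.1 with $l_0=0$, together with (6.3), gives (T3).

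The wires preceding $s$ lie on tracks of states $a'\preceq a$. By (Z) and (6.2), their guards have colours of the form $[k,r]$. Fix one such colour. It can occur as a guard colour on a track only if the parameter $h$ of that track is $k$ or $k+1$. This leaves at most four values for the second entry of $a'$.

On a leg where this guard colour occurs, it prescribes the moving coordinate modulo $b^k$. That coordinate takes at most $b^{h+1}\le b^{k+2}$ consecutive values. So the colour occurs at most $6b^2$ times on each track. By (6.3) and Lemma 6.1, the total weight in (T4) is at most
$$4\cdot6b^2\cdot5b^2\mu(a)\le120\,b^8\,w(s).$$

*Let $s$ be a cusp wire.* Only cusp wires precede $s$, and each has weight at most $w(s)$. So it suffices to show that their guards have pairwise distinct colours.

Let $Q=(p,(j,0,0,0))$. The orbit of $(Q,0,0,1)$ stays active forever. After $l$ steps its cube has level $p+l$, its second entry is $l$, and its third entry is $j\bmod b^l$. Any tail of this orbit therefore determines both $p$ and $j$. Hence two different such orbits never meet. ∎

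### 6.4. Conclusion

Let $K\subset\mathbb R^5$ be the set given by Propositions 5.1 and 6.3.

**Proof of Theorem B.** The set $K\times\mathbb R^{N-5}$ is quasiminimal, and its cells are the products of the cells of $K$ with $\mathbb R^{N-5}$. It is therefore enough to verify parts 1 and 2 for $N=5$.

Let $z\in E$ and fix a colour $[l,i]$. For each $n$, choose an admissible cube $R_n\ni z$ of level $n$. The cell $V_{[l,i]}$ meets the box of the hub $H(R_n,l,i,0)\subset R_n$. These boxes tend to $(z,0)$ as $n\to-\infty$. Hence
$$E\times\{0\}\subset\partial V_{[l,i]}\qquad\text{for all }l\ge0,\ 0\le i<b^l.$$
This proves part 1.

The box of a cusp wire of level $p\le0$ lies in
$$\{x_1\ge(b/2)^p,\ \ |(x_2,\dots,x_5)|\le3b^p\}.$$
Since $b^p=((b/2)^p)^\kappa\le1$, the cell $V_*$ satisfies the inclusion in part 2. These boxes tend to $0$ as $p\to-\infty$, so $0\in\partial V_*$.

Finally, let $\gamma$ be a $1$-Lipschitz path in $V_*$ starting at $x$. At time $t=|x|$ the inclusion gives $\operatorname{dist}(\gamma(t),K)\le3(2t)^\kappa$. This is $o(t)$ as $x\to0$, so (EP) fails in $V_*$. ∎

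**Proof of the lower bound in Theorem C.** Take $R=(-3,0)$ and a state $(R,l,i,0)$. Leg 2 of its track contains at least $b^{h-1}$ distinct cubes of level $-3-h$. Their boxes lie in $B_{1/2}$, and each contains an open cube of side $b^{-3-h}/m$ that belongs to $V_{[l,i]}$.

The vertical segment from any point of one of these open cubes down to $\{x_5=0\}$ meets $\partial V_{[l,i]}\cap B_{1/2}$. Projecting onto $\{x_5=0\}$ gives
$$\mathcal H^4(\partial V_{[l,i]}\cap B_{1/2})\ge b^{h-1}\big(b^{-3-h}/m\big)^4\ge c\,b^{-3l/2}.$$
For each $l$ there are $b^l$ such cells. Hence $P_k^*(1/2)\ge c'k^{-3/2}$ for all $k$. ∎
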